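\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\setlist[enumerate]{label=\arabic*.}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cover}{\twoheadrightarrow}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A short proof of the characterisation of (locally) cartesian closed exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D15; 18E08; 18A35}
\keywords{Exact completion, dependent product, projective cover, generic section.}

\begin{document}

\begin{abstract}
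Emmenegger showed that the exact completion of a category $\C$ with weak finite limits
is cartesian closed exactly when $\C$ has extensional simple products,
and locally cartesian closed exactly when $\C$ has extensional dependent products.
We give a short elementary proof of both statements.
It rests on one construction, which yields a dependent product directly as a subquotient
of an object of codes, and which is applied first to monos and then to all arrows.
It needs no adjoint lifting theorem, no descent of exponentials and no embedding into sheaves.
\end{abstract}

\maketitle

We give a new proof of Theorems 2.14 and 3.6 of Emmenegger~\cite{Emm},
which characterise cartesian closed and locally cartesian closed exact completions
of categories with weak finite limits.
Section~\ref{sec:prelim} collects the standard material that we use.
Section~\ref{sec:generic} contains the construction, Lemma~\ref{lem:main},
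which works in any exact category.
In Section~\ref{sec:closure} we recall Emmenegger's conditions,
translate them into the hypothesis of that lemma,
and deduce Theorems~\ref{thm:cc} and~\ref{thm:lcc}.
Section~\ref{sec:earlier} compares the argument with earlier ones and records what it owes to them,
and Section~\ref{sec:concl} draws some consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exact categories and projective covers}

Throughout, $\E$ is an exact category in the sense of Barr.
Its regular epis are called \emph{covers} and written $\cover$.
We use the following facts without comment, see~\cite[Ch.~2]{Borceux}.
Finite limits and images exist.
Covers are stable under pullback and composition, and if $uv$ is a cover then so is $u$.
A cover is the coequaliser of its kernel pair,
and an equivalence relation is the kernel pair of a cover, its \emph{quotient}.
An arrow factors through a mono as soon as its composite with some cover does.

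We say that $g$ \emph{covers} $f$ when we are given a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
X \ar[r]^{p} \ar[d]_{g} & A \ar[d]^{f} \\
Z \ar@{->>}[r]_{z} & I
}}
\end{equation}
in which both $z$ and $\pair{g,p}\colon X\to Z\times_I A$ are covers.

An object $T$ is \emph{projective} if arrows out of $T$ lift along covers.
A \emph{projective cover} of $\E$ is a full subcategory $\C$ of projective objects
such that each object of $\E$ receives a cover from an object of $\C$.

\subsection{Weak finite limits and the exact completion}

A \emph{weak limit} is a cone through which every cone factors, perhaps in several ways.
Carboni and Vitale~\cite{CV} proved that a category with weak finite limits
is equivalent to a projective cover of its exact completion,
and that an exact category is the exact completion of each of its projective covers.
So, as in~\cite{Emm}, the theorems will be stated for a projective cover $\C$ of $\E$.

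Given $y_1,y_2\colon\bar Y\rightrightarrows Y$ in $\C$,
call $u_1,u_2\colon T\to Y$ \emph{$\bar Y$-related} if there is $r\colon T\to\bar Y$ with $y_ir=u_i$ for $i=1,2$.
The pair $y_1,y_2$ is a \emph{pseudo equivalence relation}
if this is an equivalence relation on $\C(T,Y)$ for every $T$ in $\C$.
Equivalently, there are the usual witnesses of reflexivity, symmetry and transitivity,
defined on $Y$, on $\bar Y$ and on a weak pullback of $y_2$ and $y_1$.
The next lemma is well known~\cite{CV}.

\begin{lem}\label{lem:cv}
Let $\C$ be a projective cover of $\E$.
\begin{enumerate}
\item A cone in $\C$ over a finite diagram is a weak limit
if and only if the induced arrow to the limit in $\E$ is a cover.
\item A pair $y_1,y_2\colon\bar Y\rightrightarrows Y$ in $\C$ is a pseudo equivalence relation
if and only if the image of $\pair{y_1,y_2}$ is the kernel pair of a cover $q\colon Y\cover B$.
Two arrows $u_1,u_2$ of $\C$ are then $\bar Y$-related if and only if $qu_1=qu_2$.
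\end{enumerate}
\end{lem}

\begin{proof}
For 1, note that $V\to L$ is a cover if and only if every $T\to L$ with $T$ in $\C$ lifts along it:
in one direction use projectivity, and in the other take $T\to L$ to be a cover.
For 2, projectivity shows that $u_1,u_2$ are $\bar Y$-related exactly when
$\pair{u_1,u_2}$ factors through the image of $\pair{y_1,y_2}$.
As every object is covered by one in $\C$,
the pair is therefore a pseudo equivalence relation exactly when this image is an equivalence relation.
\end{proof}

\subsection{Dependent products}

Let $b\colon B\to A$ and $f\colon A\to I$ be arrows of $\E$.
A \emph{section of $b$ along $f$}, defined \emph{on} an object $T$, is a pair
\[
\sigma=(t\colon T\to I,\ s\colon T\times_I A\to B)\qquad\text{with}\qquad bs=\pr_A.
\]
Its \emph{restriction} along $u\colon T'\to T$ is $u^*\sigma=(tu,\,s(u\times_I A))$.
Sections \emph{glue} along a cover $c\colon T'\cover T$ with kernel pair $c_1,c_2$:
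a section $\sigma'$ on $T'$ with $c_1^*\sigma'=c_2^*\sigma'$ is $c^*\sigma$ for exactly one $\sigma$.
This is because $c$ coequalises $c_1,c_2$ universally,
and so does the cover $c\times_I A$ for its kernel pair $c_1\times_I A,\ c_2\times_I A$.

A \emph{dependent product} $\Pi_f b$ is a section $\varepsilon$, on an object $Q$,
such that each section on any $T$ equals $u^*\varepsilon$ for exactly one $u\colon T\to Q$.
The category $\E$ is locally cartesian closed when all of these exist.
It is cartesian closed if and only if they exist along all product projections.
Indeed, $B^A$ is the dependent product of $A\times B\to A$ along $A\to 1$;
and the dependent product of $b\colon B\to I\times A$ along $I\times A\to I$
is the pullback of $b^A$ along the unit $I\to(I\times A)^A$.

If $b$ is monic, a section is determined by its first component $t$.
In that case $\Pi_f b$, if it exists, is a subobject of $I$,
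and $t$ factors through it exactly when $T\times_I A\to A$ factors through $b$.

\section{Generic sections}\label{sec:generic}

No projective objects are needed in this section.

\begin{defin}\label{def:generic}
A section $\gamma$ on $W$ is \emph{generic} if, for each section $\sigma$ on an object $T$,
there are a cover $c\colon T'\cover T$ and an arrow $h\colon T'\to W$ with $h^*\gamma=c^*\sigma$.
An arrow $g\colon X\to Z$ \emph{has generic sections}
if every arrow into $X$ has a generic section along $g$.
\end{defin}

A dependent product is a generic section.
The restriction of a generic section along a cover is again generic, as one sees by pulling that cover back along $h$.
When $T$ is projective the cover $c$ splits, so it can be taken to be the identity.

Suppose that $g$ covers $f$ as in~\eqref{eq:square}, and let $b\colon B\to A$.
A section of $p^*b\colon X\times_A B\to X$ along $g$ amounts to an arrow $T\to Z$
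together with an arrow $T\times_Z X\to B$ over $A$.
Assume that there is a generic one,
\[
w\colon W\to Z,\qquad e\colon V\to B,\qquad\text{where } V=W\times_Z X \text{ and } be=p\,\pr_X.
\]
Regard $W$ as an object over $I$ by $zw$. The projection $V\to W$ induces an arrow
\[
\kappa\colon V\times_A V\longrightarrow W\times_I W.
\]
In terms of elements, we shall relate two points $\omega,\omega'$ of $W$ over the same point of $I$ when
\[
e(\omega,x)=e(\omega',x')\quad\text{for all $(\omega,x)$ and $(\omega',x')$ in $V$ such that $px=px'$},
\]
and take the quotient of the points that are related to themselves.
The quantifier in this formula is a dependent product along $\kappa$.

\begin{lem}\label{lem:main}
In this situation, $\Pi_f b$ exists in each of the following cases.
\begin{enumerate}
\item The arrow $b$ is monic.
\item Every mono into $V\times_A V$ has a dependent product along $\kappa$.
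\end{enumerate}
\end{lem}

\begin{proof}
\emph{Codes.}
For $t\colon T\to Z$, pulling back $\pair{g,p}$ along $t$ gives a cover $\pi_t\colon T\times_Z X\cover T\times_I A$.
For $h\colon T\to W$, put $\pi_h=\pi_{wh}$ and $e_h=e(h\times_Z X)$.
Call $h$ a \emph{code} if $e_h=s\pi_h$ for some $s$.
Since $\pi_h$ is epic, $s$ is unique and $(zwh,s)$ is a section of $b$ along $f$; we say that $h$ \emph{codes} it.
If $h$ codes $\sigma$, then $hu$ codes $u^*\sigma$.

Every section of $b$ along $f$ has a code after restriction along a cover.
Indeed, after restriction along a pullback of $z$ it has the form $(zt,s)$.
Then $(t,s\pi_t)$ is a section of $p^*b$ along $g$,
and genericity provides a further cover and the code.

\emph{The relation.}
Let $m$ be the equaliser of $e\,\pr_1,\,e\,\pr_2\colon V\times_A V\rightrightarrows B$.
The subobject $R=\Pi_\kappa m$ of $W\times_I W$ exists:
in case 2 by assumption, and in case 1 because $be\,\pr_1=be\,\pr_2$ makes $m$ invertible, so that $R=W\times_I W$.
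The pullback of $\kappa$ along $\pair{h,h'}\colon T\to W\times_I W$
is the pullback of $\pi_h$ and $\pi_{h'}$ over $T\times_I A$.
Hence $h,h'$ are $R$-related exactly when $e_h$ and $e_{h'}$ agree on the latter pullback.
This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item \emph{An arrow $h$ is $R$-related to itself if and only if it is a code},
because $\pi_h$ is the coequaliser of its kernel pair.
\item \emph{Two codes are $R$-related if and only if they code the same section},
because the pullback of $\pi_h$ and $\pi_{h'}$ covers $T\times_I A$.
\end{enumerate}

\emph{The quotient.}
Let $D\mono W$ be the pullback of $R$ along the diagonal of $W$.
By (a), the codes are the arrows that factor through $D$; in particular $D\mono W$ codes a section $\delta$.
By (b), $R$ restricts to an equivalence relation on $D$, whose quotient $q\colon D\cover Q$ satisfies
\begin{equation}\label{eq:quot}
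qv=qv'\iff v^*\delta=v'^*\delta\qquad\text{for all } v,v'\colon T\to D.
\end{equation}
So $\delta$ glues to a section $\varepsilon$ on $Q$ with $q^*\varepsilon=\delta$.
We claim that $\varepsilon$ is a dependent product.

Given $\sigma$ on $T$, the first step yields a cover $c\colon T'\cover T$ and $v\colon T'\to D$ with $v^*\delta=c^*\sigma$.
By~\eqref{eq:quot}, $qv$ coequalises the kernel pair of $c$, so $qv=uc$ for some $u\colon T\to Q$.
Then $c^*u^*\varepsilon=v^*\delta=c^*\sigma$, whence $u^*\varepsilon=\sigma$.
For uniqueness, suppose that $u^*\varepsilon=u'^*\varepsilon$.
Pulling back $q\times q$ along $\pair{u,u'}$ gives a cover $c$ and arrows $v,v'$ with $uc=qv$ and $u'c=qv'$.
Then $v^*\delta=v'^*\delta$, so $uc=u'c$ by~\eqref{eq:quot}, and $u=u'$.
\end{proof}

\section{Cartesian and local cartesian closure}\label{sec:closure}

From now on $\C$ is a projective cover of $\E$.
The following combines Definitions 2.3, 2.5 and 3.1 of~\cite{Emm}.

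\begin{defin}\label{def:ext}
All objects and arrows here are in $\C$.
Let $y_1,y_2\colon\bar Y\rightrightarrows Y$ be a pseudo equivalence relation.
Given a span $W\xleftarrow{p_1}V\xrightarrow{p_2}U$,
an arrow $e\colon V\to Y$ \emph{preserves projections} if $ev_1$ and $ev_2$ are $\bar Y$-related,
where $v_1,v_2$ is a weak kernel pair of the span,
that is, a weakly universal pair with $p_iv_1=p_iv_2$ for $i=1,2$.
Consider data of either of two kinds:
\begin{enumerate}[label=(\textsc{\alph*}),leftmargin=3em]
\item[(S)] a span $Z\xleftarrow{a_1}Y\xrightarrow{a_2}U$ with $a_iy_1=a_iy_2$ for $i=1,2$;
\item[(D)] arrows $Y\xrightarrow{a}U\xrightarrow{g}Z$ with $ay_1=ay_2$.
\end{enumerate}
A \emph{candidate} for the data consists of an arrow $w\colon W\to Z$,
a span $W\xleftarrow{p_1}V\xrightarrow{p_2}U$
and an arrow $e\colon V\to Y$ preserving projections, such that, respectively,
\begin{enumerate}[leftmargin=3em]
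\item[(S)] the span is a weak product, $a_1e=wp_1$ and $a_2e=p_2$;
\item[(D)] the span is a weak pullback of $w$ and $g$, and $ae=p_2$.
\end{enumerate}
A \emph{morphism} to this candidate from another one, written with primes,
is a pair $h\colon W'\to W$, $k\colon V'\to V$ with
$wh=w'$, $p_1k=hp_1'$, $p_2k=p_2'$ and $ek=e'$.
A candidate that receives a morphism from every candidate is an
\emph{extensional simple product} in case (S) and an \emph{extensional dependent product} in case (D).
We say that $\C$ \emph{has} such products if they exist for all $y_1,y_2$ and all data of the corresponding kind.
\end{defin}

\begin{lem}\label{lem:dict}
\leavevmode
\begin{enumerate}
\item $\C$ has extensional simple products if and only if
every projection $Z\times U\to Z$ with $Z$ and $U$ in $\C$ has generic sections in $\E$.
\item $\C$ has extensional dependent products if and only if
every arrow of $\C$ has generic sections in $\E$.
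\end{enumerate}
\end{lem}

\begin{proof}
In case (D) put $X=U$.
In case (S) put $X=Z\times U$ and $a=\pair{a_1,a_2}$, and let $g\colon X\to Z$ be the projection.
In both cases $a=bq$ for a unique $b\colon B\to X$, where $q\colon Y\cover B$ is given by Lemma~\ref{lem:cv}.2.
Every arrow $b$ into $X$ arises in this way: cover $B$ by some $Y$ in $\C$, and $Y\times_B Y$ by some $\bar Y$ in $\C$.
It thus suffices to show that the data have an extensional product
if and only if $b$ has a generic section along $g$.

By Lemma~\ref{lem:cv}.1, the span of a candidate amounts to a cover $\pi\colon V\cover W\times_Z X$,
and a weak kernel pair of the span covers the kernel pair of $\pi$.
So, by Lemma~\ref{lem:cv}.2, $e$ preserves projections exactly when $qe=s\pi$ for some, necessarily unique, $s$.
The remaining equations on a candidate say that $ae=\pr_X\pi$, that is, $bs=\pr_X$.
A candidate is therefore a section $\sigma=(w,s)$ on an object $W$ of $\C$, together with an arrow
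\[
\pair{\pi,e}\colon V\longrightarrow P_\sigma=(W\times_Z X)\times_B Y
\]
such that $V$ is in $\C$ and $\pi$ is a cover.
Every section on an object of $\C$ underlies a candidate: take $V\to P_\sigma$ to be a cover.
The equations on a morphism read $wh=w'$, $\pi k=(h\times_Z X)\pi'$ and $ek=e'$.

Suppose that $\sigma$ underlies an extensional product.
After restriction along a cover, any section becomes a section $\sigma'$ underlying a candidate,
and a morphism $(h,k)$ from that candidate gives
\[
s(h\times_Z X)\pi'=s\pi k=qek=qe'=s'\pi'.
\]
Hence $h^*\sigma=\sigma'$, and $\sigma$ is generic.

Conversely, let $\sigma$ be generic.
Restricting along a cover, we may assume that $W$ is in $\C$.
Take a candidate over $\sigma$ for which $V\to P_\sigma$ is a cover.
Given any candidate, written with primes, there is $h$ with $h^*\sigma=\sigma'$, since $W'$ is projective.
Then $\pair{(h\times_Z X)\pi',e'}$ is an arrow $V'\to P_\sigma$.
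It lifts to $k\colon V'\to V$, and $(h,k)$ is a morphism.
\end{proof}

\begin{theor}[{\cite[Theorem 2.14]{Emm}}]\label{thm:cc}
Cartesian closure of $\E$ is equivalent to the existence of extensional simple products in $\C$.
\end{theor}

\begin{proof}
Dependent products are generic sections, so Lemma~\ref{lem:dict}.1 gives one direction.
For the other, let $f\colon I\times A\to I$ be a projection,
and choose covers $Z\cover I$ and $U\cover A$ with $Z$ and $U$ in $\C$.
The projection $Z\times U\to Z$ covers $f$, and it has generic sections by Lemma~\ref{lem:dict}.1.
By case 1 of Lemma~\ref{lem:main}, monos have dependent products along all projections.
Now for an arbitrary $b\colon B\to I\times A$ we have $V\cong W\times U$, so $\kappa$ is the projection
\[
(W\times_I W)\times(U\times_A U)\longrightarrow W\times_I W.
\]
Case 2 therefore applies, and $\Pi_f b$ exists.
\end{proof}

\begin{theor}[{\cite[Theorem 3.6]{Emm}}]\label{thm:lcc}
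Local cartesian closure of $\E$ is equivalent to the existence of extensional dependent products in $\C$.
\end{theor}

\begin{proof}
One direction follows as before, from Lemma~\ref{lem:dict}.2.
For the other, let $f\colon A\to I$ be any arrow,
and choose covers $Z\cover I$ and $X\cover Z\times_I A$ with $Z$ and $X$ in $\C$.
The arrow $X\to Z$ covers $f$, and it has generic sections by Lemma~\ref{lem:dict}.2.
By case 1 of Lemma~\ref{lem:main}, monos have dependent products along all arrows.
So case 2 always applies, and all dependent products exist.
\end{proof}

\section{Emmenegger's proof and later work}\label{sec:earlier}

The plan of dividing a weak function space by pointwise equality goes back to Carboni and Rosolini~\cite{CR}.
Emmenegger observed that their argument needs an extra assumption when limits are only weak,
and found the conditions of Definition~\ref{def:ext}.
His proof~\cite{Emm} has the following stages.
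\begin{enumerate}
\item Extensional exponentials are derived in $\C$, and again in its slices (Lemmas 2.6 and 3.3).
\item Universal quantifiers are built in $\C$ and carried over to $\E$ by an adjoint lifting theorem
(Remark 1.9 and Lemmas 2.7, 2.11, 3.4 and 3.5).
\item Exponentials with projective exponent are obtained as quotients (Lemma 2.13).
\item Those with arbitrary exponent are obtained as equalisers (Lemma 2.12).
\item Those over an arbitrary base are glued by descent from exponentials over projective bases (Theorem 3.6).
\end{enumerate}
Here the first stage is absent, and the single relation $R$ of Lemma~\ref{lem:main} replaces the last three.
Its diagonal selects the codes that are well defined on $A$, which does the work of the equaliser.
Its quotient identifies codes of the same section.
And since it lies in $W\times_I W$ rather than $W\times_Z W$,
it also compares codes over different points of $Z$, which does the work of descent.
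The second stage is the case of the same lemma in which $R$ is trivial.
Lemma~\ref{lem:dict}, on the other hand, reorganises observations already in~\cite{Emm},
namely Lemma 2.8, Proposition 2.9 and Remark 2.16.

The staged argument has been reused since.
Emmenegger's work on the Fullness Axiom~\cite{EmmFull}, which builds on~\cite{EP},
selects the functional members of a family of relations, much as we select $D$,
and then appeals to stages 3--5.
Maietti, Pasquali and Rosolini adapt the descent argument to doctrines~\cite[Section 6]{MPR}.

The closest recent work is Maruyama's, on exact completions of regular $\infty$-categories~\cite{M1,M2}.
Our generic sections are his \emph{weak section families}, and he too speaks of codes.
Treating monos first, because equality of two sections is itself a problem about sections of a mono,
is the lowest step of his induction on truncation level~\cite[Section 2.2]{M1}.
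His reconstruction theorem assumes codes for arbitrary exponents.
To obtain them from a projective cover he assumes that the cover is closed under finite limits~\cite[Section 4]{M1},
which Theorems~\ref{thm:cc} and~\ref{thm:lcc} do not.
The proof in~\cite[Section 2.3]{M2} takes place in a category of sheaves and has separate steps for
resolving the exponent, for the monic case, for the quotient, and for descent along a cover of the base.

The formula defining $R$ is not new either.
It is the familiar partial equivalence relation on a function space,
which asks that related arguments have related values.
What we add is that, applied to a generic section along a covering arrow,
it produces the dependent product in one step, for any base and any exponent.

\section{Conclusions}\label{sec:concl}

A dependent product in $\E$ costs two extensional products in $\C$:
one provides the codes, and the other provides the relation $R$.
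The argument uses only finite limits, covers and quotients, so it needs no assumption on the size of $\C$ or $\E$.

Projectivity serves only to pass between $\C$ and $\E$.
The two applications of Lemma~\ref{lem:main} in the proof of Theorem~\ref{thm:lcc}
show that any exact category, with or without enough projectives,
is locally cartesian closed if and only if each of its arrows is covered by an arrow that has generic sections.

\end{document}
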